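# One sum of squares for the Beurling transform, invariant distributions and tensor tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of all the theorems in the introduction of Paternain, Salo and Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*. The Jacobi equation and the Leibniz rule on the round sphere yield one sum-of-squares identity, from which each theorem follows in a few lines. The original theory of symplectic cocycles and Riccati equations is replaced by two cut-off arguments and one compactness argument. No subelliptic estimate or vanishing theorem for conformal Killing tensors is needed, and two of the theorems hold under weaker hypotheses.

## 1. Results

Let $(M,g)$ be a smooth compact connected oriented Riemannian manifold of dimension $n\ge2$. It is either closed or *simple*, that is, simply connected, with strictly convex boundary and no conjugate points. On a simple manifold every geodesic reaches the boundary in both directions. Functions are real valued; complex ones are handled by taking real and imaginary parts. Norms and inner products are those of $L^2(SM)$.

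Let $X$ generate the geodesic flow $\phi_t$ on the unit sphere bundle $SM$. Let $\Omega_l$ be the space of smooth functions on $SM$ that are spherical harmonics of degree $l$ on each fibre, and write $u=\sum_{l\ge0}u_l$. As recalled in §2, $X=X_++X_-$ with $X_\pm:\Omega_l\to\Omega_{l\pm1}$, where $\Omega_{-1}=0$. The space $L^2_xH^s_v$ is defined by $\sum(1+l^2)^s\|u_l\|^2<\infty$.

Along a unit speed geodesic $\gamma$, write $RJ=R(J,\dot\gamma)\dot\gamma$. A *$\beta$-Jacobi field* is a solution of $J''+\beta RJ=0$. There are *no $\beta$-conjugate points* if no nonzero such field vanishes twice. The *terminator value* $\beta_{Ter}$ is the supremum of the $\beta\ge0$ with this property. "Every unit vector has rank one" means that no geodesic carries a nonzero parallel normal Jacobi field. Put
$$\beta_m=\frac{m(m+n-1)}{2m+n-2}\quad(m\ge1),\qquad\text{so that }\beta_1=1 .$$

A symmetric $m$-tensor field $f$ is identified with the function $f_x(v,\dots,v)$ on $SM$. The symmetrized covariant derivative then becomes $X$. The ray transform $I_m$ integrates $f$ over closed geodesics if $M$ is closed, and over maximal geodesics if $M$ is simple. It is *s-injective* if, for smooth $f$, $I_mf=0$ implies $f=Xp$ for a smooth symmetric $(m-1)$-tensor field $p$ vanishing on $\partial M$.

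**Theorem 1 (Beurling transform).** *Let $M$ be closed with nonpositive sectional curvature, and let $f\in\Omega_m$, $m\ge0$. There is a unique $Bf\in\Omega_{m+2}$ orthogonal to $\ker X_-$ with $X_-Bf=-X_+f$. It satisfies $\|Bf\|\le C_n(m)\|f\|$, where $C_2(0)^2=2$ and otherwise*
$$C_n(m)^2=1-\frac{(n-2)(n-4)}{(m+2)(m+n-1)(2m+n-2)} .$$
*If $X_-f=0$, then $w=\sum_{j\ge0}B^jf$ lies in $L^2_xH_v^{-1/2-\varepsilon}$ for every $\varepsilon>0$ and solves $Xw=0$. Moreover*
$$\|w_{m+2j}\|\le A_n(m)\|f\|,\qquad A_n(m)=\prod_{i\ge0}\max\{1,C_n(m+2i)\}.$$
*Here $A_2(0)=\sqrt2$, $A_3(m)\le1.13$, and $A_n(m)=1$ in all other cases.*

**Theorem 2 (invariant distributions).** *Let $M$ be closed. Assume that $m=0$ and there are no conjugate points, or that $m\ge1$ and $\beta_{Ter}>\beta_m$. For every $f\in\Omega_m$ with $X_-f=0$ there is $w\in L^2_xH^{-1}_v\subset H^{-1}(SM)$ with $Xw=0$ and $w_m=f$. In particular, this holds for $m=0,1$ on every Anosov manifold.*

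**Theorem 3 (tensor tomography).** *Let $m\ge2$. Then $I_m$ is s-injective if*

* *(a) $M$ is closed, every unit vector has rank one, and $\beta_{Ter}>\beta_m$; or*
* *(b) $M$ is simple and $\beta_{Ter}\ge\beta_m$.*

These statements contain Theorems 1.1, 1.3, 1.4, 1.6 and Corollary 1.2 of [PSU]. (For $n\ge5$, the product defining $A_n$ there must be read with factors $1$, since $w_m=f$.)

The remaining Theorem 1.5 of [PSU] asserts spectral rigidity under (a) with $m=2$. It follows, as in [PSU], from the theorem of Guillemin and Kazhdan [GK1] that an Anosov manifold with s-injective $I_2$ is spectrally rigid. The Anosov property is given by Lemma 7 below.

### Previous work

The energy method for tensors under a sign condition on the curvature goes back to [GK1, GK2, PeS, CS]. Pestov and Dairbekov proved Theorem 3(b) with the larger threshold $m(m+n)/(2m+n-1)$; see [Da]. The thresholds $\beta_m$ and the Beurling bounds are due to [PSU]. I know of no better threshold for $n\ge3$, and none is claimed here.

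On simple and Anosov surfaces no threshold is needed [PSU13, Gu]. On Anosov manifolds, Guillarmou [Gu] also constructs more regular invariant distributions by microlocal analysis.

The shortest account of Theorem 3(b) that I know is Zhai's [Zh]. It quotes the commutator formulas and the Pestov identity from [PSU], and uses the solenoidal decomposition and a further coordinate computation. It assumes that there are no $\beta_m$-conjugate points, which makes the index form definite and avoids the borderline case. The identity behind Theorem 1 is revisited in [PS] and identified with a Weitzenböck formula in [CLMS].

### What is new

The proof is still an energy argument, but most of the earlier apparatus disappears.

| Used in [PSU] | Used here |
|---|---|
| Coordinate calculus, horizontal divergence, and decomposition of the horizontal gradient (Appendix A, Lemmas 2.1, 3.5, 4.3, 4.4) | The Jacobi equation and one Leibniz rule (Lemma 4) |
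| Symplectic cocycles, Green solutions, Riccati comparison (§§6–7) | Two cut-offs and one limit (Lemmas 5 and 7) |
| Subelliptic estimates and solvability theory (§§8–9) | One exact identity (Proposition 6) and Hahn–Banach |
| Transitivity and absence of conformal Killing tensors on closed manifolds | Not needed |
| The theorem of [DS] on conformal Killing tensors vanishing on the boundary | Uniqueness for an ODE |

As a result, Theorem 1 needs no hypothesis on conformal Killing tensors or on rank. Theorem 2 needs no hyperbolicity and comes with the explicit bound (10). For $m=0$ it is an existence counterpart of a uniqueness theorem in [DP].

Several ingredients are borrowed. The parameter $\alpha$, the removal of low harmonics and the duality arguments come from [PSU]. A square is completed in a similar way in [Zh]. Formulas (3) and (6) appear in [PS]. Identity (2) is equivalent to [PSU, Lemma 3.5], where it is a consequence of the commutator calculus. Here it is proved directly and replaces that calculus.

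### Classical results used

No result of [PSU] is assumed. Apart from Santaló's formula and the Fredholm alternative for elliptic operators, we quote three facts.

**(F1) Jacobi's index lemma** [Ha, Ch. XI, §10]. If there are no $\beta$-conjugate points, then $\int(|Y'|^2-\beta\langle RY,Y\rangle)\,dt\ge0$ for every field $Y$ along a geodesic segment that vanishes at both ends.

**(F2) Klingenberg [Kl] and Eberlein** [Eb, Theorem 3.2 and Proposition 2.9]. A closed manifold is Anosov if and only if it has no conjugate points and no nonzero normal Jacobi field bounded on $\mathbb R$. On a closed manifold without conjugate points, a nonzero normal Jacobi field with $J(0)=0$ is unbounded on $[0,\infty)$.

**(F3) Smooth solvability.** If $M$ is Anosov or simple and $I_mf=0$, then $f=Xu$ for some $u\in C^\infty(SM)$ vanishing on $\partial SM$. In the Anosov case this is the smooth Livšic theorem [LMM]. For the simple case see [PSU12, Proposition 5.2] and [PSU23, Ch. 5].

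Theorem 1 uses none of (F1)–(F3).

## 2. Two identities

A *normal field* is a smooth map $Z$ on $SM$ with $Z(x,v)\in v^\perp\subset T_xM$. On normal fields, $X$ acts by covariant differentiation along geodesics, and $RZ=R(Z,v)v$. Since the flow preserves volume, $X^*=-X$ on functions and on fields, provided one factor vanishes on $\partial SM$.

Throughout, $\nabla u$ is the gradient of $u(x,\cdot)$ on the round sphere $S_xM$. It is a normal field. The adjoint $\nabla^*$ is minus the divergence on that sphere, and $\Delta=\nabla^*\nabla$ acts on $\Omega_l$ as multiplication by
$$\lambda_l=l(l+n-2).$$

**Lemma 4.** *On $C^\infty(SM)$,*
$$(X^2+R)\nabla=2X\nabla X-\nabla X^2,\tag{1}$$
$$2\nabla^*X\nabla=\Delta X+X\Delta-(n-1)X.\tag{2}$$

*Proof.* By continuity it suffices to work over interior points.

(1) A normal Jacobi field $J$ comes from a family $\gamma_s$ of unit speed geodesics. The vector $\xi=\partial_s(\gamma_s,\dot\gamma_s)|_{s=0}\in TSM$ has horizontal part $J$ and vertical part $J'$. Thus
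$$du(\xi)=\langle Du,J\rangle+\langle\nabla u,J'\rangle,$$
where the normal field $Du$ represents $du$ on horizontal vectors. Since $\partial_s$ and $\partial_t$ commute, $\frac{d}{dt}du(\xi)=d(Xu)(\xi)$. Use $J''=-RJ$ and compare the coefficients of the arbitrary normal vectors $J'(0)$ and $J(0)$:
$$Du+X\nabla u=\nabla Xu,\qquad XDu-R\nabla u=DXu .$$
Eliminating $D$ gives (1).

(2) Fix $x\in M$. Take normal coordinates $y$ centred at $x$, and trivialize $TM$ by parallel transport along radial geodesics. Locally $SM$ becomes a product with the round sphere. The operators $\nabla$ and $\Delta$ act only on $v$, so they commute with $\partial_i=\partial/\partial y_i$. The orbit through $(0,v)$ is $t\mapsto(tv,v)$, and the frame is parallel along it. Hence, on both functions and fields,
$$X=\sum_i v_i\partial_i\quad\text{on the fibre over }x.\tag{3}$$
For any function $q$ on the sphere, the Leibniz rule and $\Delta v_i=(n-1)v_i$ give
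$$2\nabla^*(v_i\nabla q)=2v_i\Delta q-2\langle\nabla v_i,\nabla q\rangle=\Delta(v_iq)+v_i\Delta q-(n-1)v_iq .$$
Take $q=\partial_iu(0,\cdot)$ and sum over $i$. ∎

Multiplication by $v_i$ changes the degree of a spherical harmonic by $\pm1$. So (3) also gives the splitting $X=X_++X_-$, with
$$(Xu)_l=X_+u_{l-1}+X_-u_{l+1},\qquad X_+^*=-X_- .$$

We use (2) twice. First, apply $\nabla^*$ to (1) and substitute (2):
$$\nabla^*(X^2+R)\nabla=X(\Delta-n+1)X .$$
If $u$ vanishes on $\partial SM$, so does $\nabla u$. Pairing with $u$ therefore gives the Pestov identity
$$\|X\nabla u\|^2-(R\nabla u,\nabla u)=\sum_{l\ge0}(\lambda_l-n+1)\|(Xu)_l\|^2 .\tag{4}$$

Second, put $\mu_l=l(l+n-1)$, so that $2\mu_l=\lambda_l+\lambda_{l+1}-(n-1)$. The degree $l$ part of (2) reads
$$(\nabla^*X\nabla u)_l=\mu_{l-1}X_+u_{l-1}+\mu_lX_-u_{l+1}.\tag{5}$$
For $l\ge1$ we also have
$$\lambda_l-n+1=(l-1)(l+n-1)=\frac{\mu_{l-1}\mu_l}{\lambda_l},\qquad \mu_l-\mu_{l-1}=2l+n-2 .\tag{6}$$

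## 3. The sum of squares

Assume $\beta_{Ter}\ge1$ and put
$$\alpha=1-1/\beta_{Ter}\in[0,1].$$
In nonpositive curvature, $|J|^2$ is convex for every $\beta$-Jacobi field with $\beta\ge0$, so $\beta_{Ter}=\infty$ and $\alpha=1$.

Divide (F1) by $\beta$, and let $\beta\to\beta_{Ter}$ through values without $\beta$-conjugate points. For $Y$ vanishing at the ends of a geodesic segment, this gives
$$\int\big((1-\alpha)|Y'|^2-\langle RY,Y\rangle\big)\,dt\ge0 .\tag{7}$$

**Lemma 5.** *For every normal field $Z$ vanishing on $\partial SM$,*
$$E(Z):=(1-\alpha)\|XZ\|^2-(RZ,Z)\ge0 .$$

*Proof.* If $M$ is simple, integrate (7) over all maximal geodesics using Santaló's formula.

If $M$ is closed, take $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi^2=1$. Apply (7) to $Y(t)=\chi(t)Z(\phi_tz)$ and integrate over $z\in SM$. Since the volume is invariant and $\int\chi\chi'=0$, we get
$$E(Z)+(1-\alpha)\|Z\|^2\int\chi'^2\ge0 .$$
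Replace $\chi(t)$ by $T^{-1/2}\chi(t/T)$ and let $T\to\infty$. ∎

Define $a_0=0$ and $c_0=n-1$. For $m\ge1$ define
$$a_m=\frac{\mu_m}{\lambda_m},\qquad c_m=a_m(\alpha\mu_m-\mu_{m-1})=a_m\mu_m\Big(\frac1{\beta_m}-\frac1{\beta_{Ter}}\Big).$$
Thus, for $m\ge1$, the constant $c_m$ has the sign of $\beta_{Ter}-\beta_m$.

**Proposition 6.** *Let $m\ge0$, and let $u\in C^\infty(SM)$ vanish on $\partial SM$. Put*
$$U=u_{m+1}+u_{m+3}+\cdots,\qquad h=X_-u_{m+1}\in\Omega_m .$$
*Then*
$$c_m\|h\|^2+E(\nabla U)+\alpha\|X\nabla U-a_m\nabla h\|^2=\sum_{l=m+2,\,m+4,\dots}(\lambda_l-n+1)\|(Xu)_l\|^2 .\tag{8}$$

*Proof.* The function $U$ is the even or odd part of $u$ in $v$, minus finitely many $u_l$. So it is smooth and vanishes on $\partial SM$. Moreover
$$XU=h+(Xu)_{m+2}+(Xu)_{m+4}+\cdots.\tag{9}$$
By (4), the right side of (8) equals
$$E(\nabla U)+\alpha\|X\nabla U\|^2-(\lambda_m-n+1)\|h\|^2 .$$
This proves the case $m=0$.

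Let $m\ge1$. Since $U_{m-1}=0$, (5) gives $(X\nabla U,\nabla h)=\mu_m\|h\|^2$. Also $\|\nabla h\|^2=\lambda_m\|h\|^2$. Hence
$$\|X\nabla U\|^2=\|X\nabla U-a_m\nabla h\|^2+a_m\mu_m\|h\|^2 .$$
Finally, $\lambda_m-n+1=a_m\mu_{m-1}$ by (6). ∎

## 4. The Anosov condition

We first note an elementary fact.

**(S)** *If $|\beta R|\le C$ and $CL^2<1$, then a $\beta$-Jacobi field vanishing at both ends of a segment of length $L>0$ is zero.*

Indeed, in a parallel frame $J'$ has mean zero. So
$$\sup|J|\le L\sup|J'|\le L^2\sup|J''|\le CL^2\sup|J| .$$

The next lemma is [PSU, Corollary 6.13], with a direct proof.

**Lemma 7.** *A closed manifold is Anosov if and only if $\beta_{Ter}>1$ and every unit vector has rank one.*

*Proof.* Assume the two conditions, so that $\alpha>0$. For a Jacobi field $J$ and a function $\chi$,
$$|(\chi J)'|^2-\chi^2\langle RJ,J\rangle=\chi'^2|J|^2+\big(\chi^2\langle J,J'\rangle\big)' .$$
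If $\chi J$ vanishes at both ends of a segment, (7) therefore gives
$$\alpha\int|(\chi J)'|^2\le\int\chi'^2|J|^2 .$$
Taking $\chi=1$ shows that there are no conjugate points.

Now let $J$ be normal and bounded on $\mathbb R$. Take $\chi(t)=\chi_0(t/T)$, where $\chi_0\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. Then $\int_{-T}^T|J'|^2=O(1/T)$. So $J$ is parallel, and it is zero by the rank condition. By (F2), $M$ is Anosov.

Conversely, let $M$ be Anosov. Parallel fields are bounded, so (F2) gives the rank condition. Suppose $\beta_{Ter}\le1$. For each $j\ge1$ there is then a nonzero $(1+1/j)$-Jacobi field $J_j$ vanishing at both ends of an interval $[s_j,t_j]$. It is normal, because its tangential component is affine. By (S), the lengths $t_j-s_j$ are bounded away from zero.

Translate time and rescale $J_j$ so that the maximum of $|J_j|^2+|J_j'|^2$ on the interval is $1$ and is attained at time $0$. Along a subsequence, the initial data of the geodesics and of the fields converge. We may also assume $s_j\to s_\infty$ and $t_j\to t_\infty$, with $-\infty\le s_\infty<t_\infty\le\infty$.

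By continuous dependence for ODEs, the limit is a nonzero normal Jacobi field. It is bounded on $(s_\infty,t_\infty)$ and vanishes at each finite endpoint. Whether there are two, one or no finite endpoints, this contradicts (F2). ∎

## 5. Proofs of the theorems

### Proof of Theorem 3

Let $I_mf=0$. In case (a), $M$ is Anosov by Lemma 7. So in both cases (F3) gives a smooth $u$, vanishing on $\partial SM$, with
$$Xu=f=f_m+f_{m-2}+\cdots .$$
Take $U$ and $h$ as in Proposition 6, and put $p=u_{m-1}+u_{m-3}+\cdots$. Multiplying its terms by powers of $|v|^2$ shows that $p$ is a smooth symmetric $(m-1)$-tensor field. It vanishes on $\partial M$.

Keep only the degrees congruent to $m$ modulo $2$ in $Xu=f$. By (9),
$$f=Xp+XU=Xp+h .$$
It remains to show that $h=0$. The right side of (8) vanishes. If $\beta_{Ter}>\beta_m$, then $c_m>0$, and Lemma 5 gives $h=0$.

The remaining case is that $M$ is simple and $\beta_{Ter}=\beta_m$. Then $c_m=0$, and $0<\alpha<1$ because $m\ge2$. For $Z=\nabla U$, identity (8) gives
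$$E(Z)=0,\qquad XZ=a_m\nabla h .$$
By Lemma 5, $Z$ minimizes $E$ among normal fields vanishing on $\partial SM$. Hence $(1-\alpha)X^2Z+RZ=0$. That is, along each maximal geodesic $Z$ is a $\beta_m$-Jacobi field vanishing at both ends.

Fix $x\in\partial M$. By strict convexity, inward directions close to $T_x\partial M$ give arbitrarily short maximal geodesics. By (S), $Z$ vanishes along these. So $\nabla h(x,\cdot)=0$ on a nonempty open subset of $S_xM$, and hence on all of $S_xM$ by analyticity.

Thus $Z$ and $XZ$ both vanish on $\partial SM$. Uniqueness for the ODE gives $Z=0$ everywhere. Therefore $\nabla h=0$, and $h=0$ since $\lambda_m>0$. ∎

### Proof of Theorem 2

The hypotheses give $\beta_{Ter}\ge1$ and $c_m>0$. Write $P\varphi=\sum_{l>m}\varphi_l$. For every $u\in C^\infty(SM)$, (8) and Lemma 5 give
$$c_m\|X_-u_{m+1}\|^2\le\|\nabla PXu\|^2 .$$
Since $X_-f=0$, we have $(f,X_+u_{m-1})=0$. Hence
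$$|(f,Xu)|=|(f,X_-u_{m+1})|\le c_m^{-1/2}\|f\|\,\|\nabla PXu\| .$$
So $\nabla PXu\mapsto-(f,Xu)$ is a well-defined bounded functional on a subspace of the $L^2$ normal fields. By Hahn–Banach and Riesz, it is represented by an $L^2$ field $W$ with $\|W\|\le c_m^{-1/2}\|f\|$. Define the distribution $w$ by
$$(w,\varphi)=(f,\varphi)+(W,\nabla P\varphi).$$
Then $(w,Xu)=0$ for all $u$, and $w_m=f$. Also $|(w-f,\varphi)|\le\|W\|\,\|\nabla\varphi\|$. Thus $w\in L^2_xH^{-1}_v\subset H^{-1}(SM)$, with
$$\sum_{l>m}\frac{\|w_l\|^2}{\lambda_l}\le\frac{\|f\|^2}{c_m}.\tag{10}$$

An Anosov manifold has no conjugate points by (F2), and has $\beta_{Ter}>1=\beta_1$ by Lemma 7. So it satisfies the hypotheses for $m=0$ and $m=1$. ∎

### Proof of Theorem 1

*The estimate.* Here $\alpha=1$. Apply (8) to $u\in\Omega_{m+1}$, so that $U=u$ and $h=X_-u$. Put $k=X_+u\in\Omega_{m+2}$ and $Y=X\nabla u-a_m\nabla h$.

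By (5) and orthogonality, $(Y,\nabla k)=\mu_{m+1}\|k\|^2$. Cauchy–Schwarz then gives $\|Y\|^2\ge\mu_{m+1}^2\|k\|^2/\lambda_{m+2}$. Also $E(\nabla u)=-(R\nabla u,\nabla u)\ge0$. So (8) and (6) yield
$$c_m\|h\|^2\le\frac{\mu_{m+1}(\mu_{m+2}-\mu_{m+1})}{\lambda_{m+2}}\|k\|^2=\frac{(m+1)(2m+n+2)}{m+2}\|k\|^2 .$$
We have $c_0=n-1$, and $c_m=(m+n-1)(2m+n-2)/(m+n-2)$ for $m\ge1$. Since
$$(m+2)(m+n-1)(2m+n-2)-(m+1)(m+n-2)(2m+n+2)=(n-2)(n-4),$$
the inequality says exactly that
$$\|X_-u\|\le C_n(m)\|X_+u\|,\qquad u\in\Omega_{m+1}.\tag{11}$$

*The transform.* The operator $X_+$ has injective symbol [GK2]. Indeed, by (3) its symbol at $\xi\ne0$ sends a harmonic homogeneous polynomial $q$ to the top harmonic part of $\langle\xi,v\rangle q$. If this part vanishes, the irreducible real polynomial $|v|^2$ divides $\langle\xi,v\rangle q$. It then divides the harmonic polynomial $q$, so $q=0$.

Thus $X_-X_+=-X_+^*X_+$ is elliptic and self-adjoint on $\Omega_{m+1}$, with kernel $\ker X_+$. By (11) this kernel lies in $\ker X_-$, so it is orthogonal to $X_+f$. Hence there is $u\in\Omega_{m+1}$ with $X_-X_+u=-X_+f$.

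The function $Bf=X_+u$ solves the required equation and is orthogonal to $\ker X_-$. These two properties determine it. By (11),
$$\|Bf\|^2=-(X_-X_+u,u)=(X_+f,u)=-(f,X_-u)\le C_n(m)\|f\|\,\|Bf\| .$$

*The series.* Iterating gives $\|B^jf\|\le A_n(m)\|f\|$. The values of $A_n(m)$ for $n\ne3$ are immediate. For $n=3$, the inequality $(j+1)(4j+1)\ge3j(j+2)$ gives
$$A_3(m)^2\le\prod_{j\ge0}\Big(1+\frac1{4(j+1)^2(4j+1)}\Big)\le\frac54\exp\sum_{j\ge1}\frac1{12j(j+1)(j+2)}=\frac54e^{1/48}\le\frac{60}{47}<1.13^2 .$$
The components of $w=\sum_jB^jf$ are therefore bounded in $L^2$, so $w\in L^2_xH_v^{-1/2-\varepsilon}$. If $X_-f=0$, then by construction $(Xw)_l=X_+w_{l-1}+X_-w_{l+1}=0$ for every $l$. Hence $Xw=0$. ∎
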